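\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}[section]

\title{Equitable $r$-coloring of planar graphs with maximum degree at most $2r-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka, Lin and Xiang proved that for $r\geq 8$, every planar graph with maximum degree at most $r$ has an equitable $r$-coloring. We show that for the same values of $r$, and for graphs of every order, the bound $r$ on the maximum degree can be replaced by $2r-3$. This is best possible for each $r\ge 8$. We also show that for $r\geq 9$, every planar graph with maximum degree at most $2r-11$ is equitably $r$-choosable.
\end{abstract}

\section{Introduction}

An \emph{equitable $r$-coloring} of a graph $G$ is a partition of $V(G)$ into $r$ independent sets whose sizes differ by at most one. We write $|G|$ for the order of $G$ and $\Delta(G)$ for its maximum degree.

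Hajnal and Szemer\'edi~\cite{HS} proved that such a coloring exists whenever $\Delta(G)\le r-1$. Chen, Lih and Wu~\cite{CLW} conjectured that for $r\ge3$ and connected $G$ the condition $\Delta(G)\le r$ suffices, unless $G=K_{r+1}$, or $r$ is odd and $G=K_{r,r}$. For planar graphs this was verified by Yap and Zhang~\cite{YZ} when $r\ge 13$, by Nakprasit~\cite{N} when $r\ge 9$, and then in the following range.

\begin{thm}[Kostochka, Lin and Xiang~\cite{KLX}]\label{old}
For $r\geq 8$, every planar graph $G$ with $\Delta(G)\leq r$ has an equitable $r$-coloring.
\end{thm}

A recent preprint of Choi and Sieniawski~\cite{CS} proves the whole conjecture. For general graphs the condition $\Delta(G)\le r$ is then the end of the story, but sparse graphs tolerate larger degrees when there are many colors. Kostochka and Nakprasit~\cite{KN} showed that for $d\ge2$ and $\Delta\ge 27d$, a $d$-degenerate graph with maximum degree at most $\Delta$ has an equitable $r$-coloring for each $r\ge(\Delta+d+1)/2$. For planar graphs this allows maximum degree $2r-6$ once $r\ge 71$. For $r\ge 40$, Cranston and Mahmoud~\cite{CM} gave a necessary and sufficient condition for a planar graph to have an equitable $r$-coloring.

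There is also a list version, due to Kostochka, Pelsmajer and West~\cite{KPW}. A graph $G$ is \emph{equitably $r$-choosable} if, for every assignment of lists of $r$ colors to its vertices, it has a proper coloring from the lists that uses each color at most $\lceil |G|/r\rceil$ times. Kierstead, Kostochka and Xiang~\cite{KKX} proved that for $r\ge 9$, planar graphs with maximum degree at most $r$ are equitably $r$-choosable.

We prove two theorems. The first one improves the degree bound of~\cite{KKX} for planar graphs whenever $r\ge 12$.

\begin{thm}\label{list}
For $r\geq 9$, every planar graph $G$ with $\Delta(G)\leq 2r-11$ is equitably $r$-choosable.
\end{thm}

The second one is our main result. It gives the optimal degree bound in the whole range of Theorem~\ref{old}.

\begin{thm}\label{main}
For $r\geq 8$, every planar graph $G$ with $\Delta(G)\leq 2r-3$ has an equitable $r$-coloring.
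\end{thm}

To see that $2r-3$ cannot be increased, take adjacent vertices $u,v$ with $2r-3$ pairwise nonadjacent common neighbors, and attach a pendant vertex $w$ to one of these neighbors. This connected planar graph has $2r$ vertices and maximum degree $2r-2$. In an equitable $r$-coloring every class would have size two, but $w$ is the only non-neighbor of $u$ and also of $v$. The example also shows that the bound in Theorem~\ref{list} is within $8$ of the best possible.

The case $r\ge40$ of Theorem~\ref{main} can be deduced from~\cite{CM}. Our proof is the same for all $r\ge 8$. It relies on the Four Color Theorem~\cite{AH} and on Tutte's $1$-factor theorem~\cite{T}, and on none of the above results on equitable coloring. We do not know whether Theorem~\ref{main} holds for $4\le r\le 7$, or whether $2r-11$ can be replaced by $2r-3$ in Theorem~\ref{list}.

Section~\ref{prelim} contains the tools. Theorem~\ref{list}, which has the shorter proof, is proved in Section~\ref{seclist}, and Theorem~\ref{main} in Section~\ref{secmain}.

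\section{Preliminaries and setup of proofs}\label{prelim}

For disjoint vertex sets $X$ and $Y$, let $e(X,Y)$ be the number of edges between them. A vertex \emph{misses} $X$ if it has no neighbor in $X$, and $X$ \emph{dominates} $Y$ if no vertex of $Y$ misses $X$. Planar graphs contain neither $K_5$ nor $K_{3,3}$, and they have the following standard properties.

\begin{lem}\label{euler}
Let $G$ be a planar graph.

(a) The vertices of $G$ can be ordered so that each has at most $5$ earlier neighbors.

(b) If $X,Y\subseteq V(G)$ are disjoint and $|X|+|Y|\ge3$, then $e(X,Y)\le 2(|X|+|Y|)-4$.
\end{lem}

The first paragraph of the next proof is the argument of~\cite[Lemma 5]{KLX}.

\begin{lem}\label{div}
It suffices to prove Theorem~\ref{main} when $|G|=rs$ for an integer $s\ge3$.
\end{lem}

\begin{proof}
Suppose the theorem holds for orders divisible by $r$, and let $|G|=rs-t$ with $0<t<r$. If $t\le4$, then an equitable $r$-coloring of the disjoint union of $G$ and $K_t$ restricts to one of $G$. If $t\ge5$, delete the last $r-t$ vertices of the order in Lemma~\ref{euler}(a) and color the rest equitably. Then give the deleted vertices, in order, pairwise distinct colors. This can be done properly, since at most $5+(r-t-1)<r$ colors are forbidden at each step.

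It remains to treat $|G|=rs$ with $s\le2$. Only $s=2$ is nontrivial. Here we need a perfect matching in the complement $\overline G$, which has minimum degree at least $2$. If there is none, then Tutte's theorem gives a set $T$ such that $\overline G-T$ has at least $|T|+2$ odd components. As $K_5\not\subseteq G$, there are at most four components. So $|T|\le2$, and some component has at least three vertices. As $K_{3,3}\not\subseteq G$, the other components have at most two vertices in total. Hence $|T|\le1$ and some component is a single vertex. This vertex has degree at most $1$ in $\overline G$, a contradiction.
\end{proof}

The following averaging lemma will be used twice.

\begin{lem}\label{avg}
Let $X,Y$ be disjoint vertex sets in a graph, let $1\le k\le N=|X|$, and put $\phi(d)=\binom{N-d}{k}\big/\binom Nk$ for $0\le d\le N$. For each integer $i$ with $0\le i<N$, some $k$-subset of $X$ is missed by at least
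\[
|Y|\,\phi(i)+\bigl(i|Y|-e(X,Y)\bigr)\bigl(\phi(i)-\phi(i+1)\bigr)
\]
vertices of $Y$.
\end{lem}

\begin{proof}
A vertex with $d$ neighbors in $X$ misses a uniformly random $k$-subset of $X$ with probability $\phi(d)$. The differences $\phi(d)-\phi(d+1)=\binom{N-d-1}{k-1}\big/\binom Nk$ are nonincreasing in $d$. Hence $\phi(d)\ge\phi(i)+(i-d)(\phi(i)-\phi(i+1))$. Now sum over $Y$.
\end{proof}

Both proofs use the auxiliary digraph of Kierstead and Kostochka~\cite{KK}. Let $f$ be a proper, possibly partial, coloring from lists $L(v)$. For an ordinary coloring all lists are equal. A color $\beta\in L(v)$ is \emph{free} for $v$ if it appears neither on $v$ nor on a neighbor of $v$. The nodes of the digraph $\mathcal H(f)$ are the colors, and $\alpha\beta$ is an arc if $\beta$ is free for some vertex of color $\alpha$. Such a vertex is a \emph{witness} of the arc.

To \emph{shift} along a directed path $\alpha_1\dots\alpha_t$, we recolor a witness of $\alpha_i\alpha_{i+1}$ with $\alpha_{i+1}$ for each $i<t$. The new coloring is proper. If $t>1$, then the class of $\alpha_1$ loses one vertex and gains none, the class of $\alpha_t$ grows by one, and all other classes keep their sizes.

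\section{Proof of Theorem~\ref{list}}\label{seclist}

Claim~\ref{gap} and the count at the end of this section are adapted from~\cite{KLX,KKX}. Recoloring along a degeneracy order is an idea used in~\cite{KN,KNP}.

Fix $r\ge9$ and $s\ge1$. We show that every planar graph $G$ with $\Delta(G)\le 2r-11$ and $|G|\le rs$ can be properly colored from any lists of size $r$ so that each color is used at most $s$ times. Let $G$, with lists $L$, be a counterexample of least order. Clearly $|G|\ge3$. Order $V(G)$ as in Lemma~\ref{euler}(a).

A \emph{near-coloring} is a coloring of the required kind of $G-v$ for some vertex $v$, called the \emph{uncolored} vertex. Near-colorings exist by minimality. In a near-coloring $f$, a color is \emph{full} if it is used $s$ times, and \emph{light} otherwise. At most $r-1$ colors are full. A color is \emph{accessible} if $\mathcal H(f)$ has a path, possibly trivial, from it to a light color. No accessible color is free for $v$, since otherwise we could shift along such a path and then color $v$.

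A set of full colors is \emph{closed} if no arc of $\mathcal H(f)$ leaves it. The inaccessible colors form a closed set, whose size we denote by $b(f)$.

\begin{cl}\label{gap}
Every closed set $C$ satisfies $|C|\le2$ or $|C|\ge r-2$.
\end{cl}

\begin{proof}
Each of the $s|C|$ vertices with a color in $C$ has at least $r-|C|$ neighbors with colors outside $C$. So $|C|(r-|C|)<2r$ by Lemma~\ref{euler}(b). The claim follows, since $3(r-3)\ge2r$.
\end{proof}

A \emph{forest} for $f$ assigns to each full accessible color one outgoing arc, together with a witness, so that following the chosen arcs always leads to a light color. The head of the chosen arc is the \emph{parent} of its tail. The \emph{descendants} of $\alpha$ are the colors other than $\alpha$ from which chosen arcs lead to $\alpha$.

\begin{cl}\label{swap}
Let $f$ be a near-coloring with a fixed forest, and suppose that its uncolored vertex $v$ has at most two free colors. Then there are two colors $\alpha$ with the following property: some near-coloring $f'$ has its uncolored vertex later than $v$, and every inaccessible color of $f'$ is inaccessible in $f$ or is a descendant of $\alpha$.
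\end{cl}

\begin{proof}
Suppose that $t$ colors of $L(v)$ appear exactly once on $N(v)$. Then $t+2(r-2-t)\le 2r-11$, so $t\ge7$. For at least two of these colors $\alpha$, the neighbor $z$ of color $\alpha$ is later than $v$. The vertex $z$ is not a chosen witness, since otherwise we could shift along the chosen path from $\alpha$ and give $v$ the color $\alpha$. Obtain $f'$ by uncoloring $z$ and giving $v$ the color $\alpha$. The class sizes do not change, and every chosen arc that does not enter $\alpha$ survives.
\end{proof}

\begin{cl}\label{big}
Every near-coloring $f$ has $b(f)\ge r-2$.
\end{cl}

\begin{proof}
Otherwise, by Claim~\ref{gap}, some $f$ has $b(f)\le2$. Choose such an $f$ with the uncolored vertex $v$ as late as possible, and fix a forest. Call a color \emph{risky} if it has at least $r-2-b(f)$ descendants. If a full color is risky, then exactly $r-1$ colors are full, and all other full accessible colors are its descendants.

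Suppose that a full color $\alpha$ is risky. Then its parent $\beta$ is light. Recolor the chosen witness $w$ of $\alpha\beta$ with $\beta$. Now $\alpha$ is light, and the chosen arcs leaving its descendants survive. Keep these arcs, add the arc $\beta\alpha$ with witness $w$ if $\beta$ has become full, and extend the result to a forest for the new near-coloring. The value of $b$ has not increased. If $\beta$ is still light, then only $r-2$ colors are full. If $\beta$ is full, then the light color $\alpha$ is the parent of at least two full colors. In both cases no full color is risky any more.

So we may assume that all risky colors are light. Two light colors have no common descendant, and $2(r-4)>r-1$. Hence at most one color is risky. Since $v$ has at most $b(f)\le2$ free colors, Claim~\ref{swap} gives a near-coloring $f'$ with $b(f')\le r-3$ and a later uncolored vertex. By Claim~\ref{gap} we have $b(f')\le2$, contrary to the choice of $f$.
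\end{proof}

Now choose $f$ with $b(f)$ minimum and, subject to this, with the uncolored vertex $v$ as late as possible. Let $C$ be the set of inaccessible colors. By Claim~\ref{big}, at most one full color lies outside $C$, so at most one color has descendants. By Claim~\ref{swap} and the choice of $f$, the vertex $v$ has at least three free colors. The colors reachable from them form a closed set $C'\subseteq C$, and $|C'|\ge r-2$ by Claim~\ref{gap}. Let $R$ consist of $v$ and the vertices with colors in $C'$. By shifting, we can leave any chosen vertex of $R$ uncolored, while the rest of $R$ uses each color of $C'$ exactly $s$ times.

Suppose that $r-\ell$ colors are full. Then fewer than $\ell s$ vertices have light colors. Each $y\in R$ has at least $\ell$ light colors in its list, and has a neighbor of each of these colors. For each such color, let $y$ send $1$ to its neighbor of that color if this neighbor is unique, and otherwise send $1/2$ to each of two such neighbors. The total sent exceeds $\ell(r-2)s$. So some vertex $z$, of a light color $\alpha$, receives more than $r-2$. If $k$ vertices send $1$ to $z$, then $(k+d(z))/2>r-2$, and thus $k\ge8$. Two of these vertices, say $y_1$ and $y_2$, are nonadjacent.

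Recolor $R$ so that $y_1$ is uncolored. Then uncolor $z$ and give $y_1$ the color $\alpha$. In the resulting near-coloring $f'$, the color $\gamma\in C$ of $y_2$ is accessible, because $\alpha$ is free for $y_2$. The full colors have not changed. So by the minimality of $b(f)$, there is a full color $\beta\notin C$, we have $|C|=r-2$, and the inaccessible colors of $f'$ are $\beta$ and those in $C\setminus\{\gamma\}$. The class of $\beta$ has not changed either. Also, every vertex colored from $C$ by $f'$ is $v$ or was colored from $C$ by $f$. Hence $\mathcal H(f')$ has no arc from $C$ to $\beta$. Thus $C\setminus\{\gamma\}$ is a closed set of size $r-3$ for $f'$, which contradicts Claim~\ref{gap}. \qed

\section{Proof of Theorem~\ref{main}}\label{secmain}

Throughout this section $s\ge3$ is fixed, and a \emph{block} is an independent set of size $s$. By Lemma~\ref{div}, we have to partition a graph of order $rs$ into blocks. As Lih and Wu~\cite{LW} did for bipartite graphs, we cut the classes of a coloring with few colors into blocks and combine the remainders. We start with four classes and spend at most two blocks to eliminate each of them. The degree bound is needed only for classes with fewer than $s$ vertices.

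\subsection{Colorings without small classes}

\begin{lem}\label{mix}
Let $p,q,\ell$ be positive integers with $p+q=s$. Let $X,Y$ be disjoint vertex sets in a planar graph with $|X|=s+p$ and $|Y|\ge2\ell s+q$. Then some $p$-subset of $X$ is missed by more than $\ell(q-1)$ vertices of $Y$.
\end{lem}

\begin{proof}
We may assume that $|Y|=2\ell s+q$. First let $\ell=1$ and $3q\le s$. Since $e(X,Y)\le8s-4$, fewer than $2s$ vertices of $Y$ have four or more neighbors in $X$. So some $q$ vertices of $Y$ together have at most $3q\le s$ neighbors in $X$. They all miss a set of $p$ other vertices of $X$.

From now on, $\ell\ge2$ or $3q>s$. Apply Lemma~\ref{avg} with $N=s+p$, $k=p$ and $i=3$. Here
\[
\phi(3)=\frac{s(s-1)(s-2)}{N(N-1)(N-2)}\qquad\text{and}\qquad \phi(3)-\phi(4)=\frac{p}{N-3}\,\phi(3).
\]
By Lemma~\ref{euler}(b), some $p$-subset of $X$ is missed by at least $K\phi(3)$ vertices of $Y$, where
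\[
K=2\ell s+q+\frac{p}{N-3}\bigl(2(\ell-1)s+q-2p+4\bigr).
\]

We claim that $K\ge\frac{11}6\ell s$. If $\ell\ge2$, then the last bracket is nonnegative. The same holds if $\ell=1$ and $q\le2$, since then $q=2$ and $p\le3$. If $\ell=1$ and $q\ge3$, then $p/(N-3)\le1/2$, and the bracket equals $3q-2s+4>-s$. So $K>2s+\frac s3-\frac s2=\frac{11}6s$.

The numbers $3(q-1)$, $N$, $N-1$ and $N-2$ have sum $6(s-1)$. By the AM--GM inequality, and since $(s-1)^3\le s^2(s-2)$ for $s\ge3$,
\[
(q-1)N(N-1)(N-2)\le\frac{27}{16}(s-1)^4<\frac{11}{6}s^2(s-1)(s-2).
\]
Therefore $K\phi(3)>\ell(q-1)$.
\end{proof}

\begin{lem}\label{large}
Let $H$ be a planar graph of order $ms$ that has a proper $c$-coloring in which every class has at least $s$ vertices. If $m\ge2c$, then $V(H)$ can be partitioned into blocks.
\end{lem}

\begin{proof}
We use induction on $m$. The case $c=1$ is trivial. If $m>2c$, remove a block from a largest class and apply induction. So let $m=2c$. If some class has size $s$ or $2s$, remove this class and apply induction.

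Otherwise some class $X$ has size $s+p=2s-q$ with $p,q\ge1$. Let $Y$ be the union of the classes of size greater than $2s$, and let $\ell$ be the number of these classes. The average class size is $2s$, so $\ell\ge1$ and $|Y|\ge2\ell s+q$. By Lemma~\ref{mix}, some $p$-subset $A$ of $X$ is missed by $q$ vertices that lie in a single class in $Y$. These vertices form a block with $A$, and $X\setminus A$ is another block. After we remove both blocks, $c-1$ classes of size at least $s$ remain, and induction applies.
\end{proof}

\subsection{Setup}

Let $r\ge8$, and suppose that $G$ is a planar graph of order $rs$ with $\Delta(G)\le2r-3$ that has no partition into blocks. For $0\le j\le3$, a \emph{reduction of depth $j$} consists of an induced subgraph $H$ and disjoint sets $S_1,\dots,S_j\subseteq V(G)\setminus V(H)$ such that
\begin{itemize}
\item[(R1)] $H$ is $(4-j)$-colorable;
\item[(R2)] each $S_i$ has at most $s$ vertices and dominates $V(H)$;
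\item[(R3)] $V(G)\setminus V(H)$ can be partitioned into exactly $2j-t$ blocks, where $t$ is the number of sets $S_i$ of size $s$.
\end{itemize}
By the Four Color Theorem, $H=G$ is a reduction of depth $0$. Fix a reduction of maximum depth $j$. Then $j\le2$, since otherwise $H$ has no edges and $G$ has a partition into blocks. Note that $|H|=(r-2j+t)s\ge2(4-j)s$.

Choose a proper coloring $f$ of $H$, with possibly empty classes $V_1,\dots,V_{4-j}$, that maximizes $\sum_i\min\{|V_i|,s\}^2$. By Lemma~\ref{large}, some class has fewer than $s$ vertices. Let $X$ be a largest such class, and put
\[
p=|X|,\qquad q=s-p.
\]
Let $\mathcal A$ be the set of classes other than $X$ from which $\mathcal H(f)$ has a path to $X$. Every class in $\mathcal A$ has size exactly $s$. Indeed, otherwise its size is greater than $s$ or at most $p$, and shifting along its path to $X$ increases the sum.

Let $Y$ be the union of the classes outside $\mathcal A\cup\{X\}$, and let $h=3-j-|\mathcal A|$ be the number of these classes. Then $X$ dominates $Y$, and so does every class in $\mathcal A$. Put $t'=t+|\mathcal A|$, so that $t'\le 3-h$. The vertices outside $X\cup Y$ can be partitioned into $2(3-h)-t'$ blocks. Hence
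\begin{equation}\label{m}
|X\cup Y|=ms,\qquad\text{where}\quad m=r-2(3-h)+t'\ge2h+2+t'.
\end{equation}
In particular $Y\neq\emptyset$, so $h\ge1$ and $p\ge1$.

Each vertex of $X$ has a neighbor in each of $S_1,\dots,S_j$, and $j\ge3-h-t'$. Substituting $r=m+2(3-h)-t'$ into $2r-3-j$, we find that
\begin{equation}\label{deg}
\text{each vertex of $X$ has at most $D:=2m+6-3h$ neighbors in $Y$.}
\end{equation}

Let $S$ be the union of $S_1,\dots,S_j$ and the classes in $\mathcal A$. Every vertex of $Y$ has at least $3-h$ neighbors in $S$. Lemma~\ref{euler}(b), applied to $X\cup S$ and $Y$, gives
\begin{equation}\label{edges}
e(X,Y)\le(h-1)|Y|+2p+2|S|-4,\qquad\text{where}\quad |S|\le(3-h)(s-1)+t'.
\end{equation}

\subsection{Proof of the case $h\in\{2,3\}$}

We will cover $X$ by two disjoint blocks contained in $X\cup Y$. The rest of $Y$ is $h$-colorable. Together with the sets $S_1,\dots,S_j$, the classes in $\mathcal A$ and the set $X$, it then gives a reduction of depth $4-h>j$, a contradiction.

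Define
\[
z=\left\lfloor\frac{(h+2)s-p+h-1}{10}\right\rfloor.
\]
The numerator lies between $11$ and $5s+1$, so $1\le z\le s/2$.

\begin{cl}\label{first}
Every $Z\subseteq X$ with $|Z|\le z$ can be completed to a block by vertices of $Y$.
\end{cl}

\begin{proof}
We have $D-h=10+2(m-2h-2)$, and $m\ge 2h+2$. Therefore
\[
(D-h)|Z|\le(h+2)s-p+h-1+(m-2h-2)s=|Y|-hs+h-1.
\]
By~\eqref{deg}, at least $|Y|-D|Z|\ge h(s-|Z|-1)+1$ vertices of $Y$ miss $Z$. One of the $h$ classes in $Y$ contains $s-|Z|$ of them.
\end{proof}

Since $X$ dominates $Y$, the claim implies that $z<p$.

\begin{cl}\label{second}
For some $z$-subset $Z$ of $X$, the set $X\setminus Z$ can be completed to a block by vertices of $Y$.
\end{cl}

\begin{proof}
Put $\sigma=p+2hq+2h+2$. We first check that $2|Y|-e(X,Y)\ge\sigma$. If $h=3$, then by~\eqref{m} and~\eqref{deg},
\[
2|Y|-e(X,Y)\ge2(ms-p)-(2m-3)p=p+2mq\ge p+16q\ge\sigma.
\]
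If $h=2$, then by~\eqref{m} and~\eqref{edges},
\[
2|Y|-e(X,Y)\ge(6+t')s-3p-2(s-1+t')+4\ge4s-3p+6=\sigma.
\]
Also, $|Y|\ge(2h+2)s-p$ gives $|Y|-\sigma\ge2h(p-1)$.

Apply Lemma~\ref{avg} with $N=p$, $k=p-z$ and $i=1$. Here $\phi(1)=\frac zp$ and $\phi(2)=\frac{z(z-1)}{p(p-1)}$. We obtain a $z$-subset $Z$ of $X$ such that the number of vertices of $Y$ missing $X\setminus Z$ is at least
\begin{align*}
|Y|\phi(2)+\bigl(2|Y|-e(X,Y)\bigr)\bigl(\phi(1)-\phi(2)\bigr)&\ge\sigma\phi(1)+(|Y|-\sigma)\phi(2)\\
&\ge\frac zp\bigl(p+2h(z+q)+2\bigr).
\end{align*}
It suffices to show that this exceeds $h(z+q-1)$. Then one class in $Y$ contains $z+q$ such vertices, and they complete $X\setminus Z$ to a block.

With $w=q-1\ge0$, the required inequality reads
\begin{equation}\label{need}
z\bigl(2h(z+w)+2h+2\bigr)-p\bigl((h-1)z+hw\bigr)>0.
\end{equation}
The definition of $z$ gives $(h+2)s-p+h-1\le 10z+9$, that is,
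\[
(h+1)p\le10z+8-2h-(h+2)w.
\]
So if $h=2$, then three times the left side of~\eqref{need} is at least
\[
3z(4z+4w+6)-(10z+4-4w)(z+2w)=2(z-w)^2+14z+6w^2-8w>0.
\]
If $h=3$, then four times the left side of~\eqref{need} is at least
\[
4z(6z+6w+8)-(10z+2-5w)(2z+3w)=4z^2+4zw+28z+15w^2-6w>0.
\]
This proves~\eqref{need}.
\end{proof}

Take $Z$ from Claim~\ref{second}, and complete both $Z$ and $X\setminus Z$ to blocks by vertices of $Y$. No vertex of $Y$ misses both sets, so the two blocks are disjoint, as required.

\subsection{Proof of the case $h=1$}

Now $X$ and $Y$ are both independent. By~\eqref{m}--\eqref{edges},
\begin{equation}\label{last}
t'\le2,\qquad m\ge4+t',\qquad D=2m+3,\qquad e(X,Y)\le6s-10+2t'.
\end{equation}

Call a pair $(A,B)$ of disjoint independent sets \emph{$k$-bad} if $|A|<s$, $|A\cup B|=ks$, and $A\cup B$ has no partition into blocks. The pair $(X,Y)$ is $m$-bad. If $(A,B)$ is $k$-bad, then $A$ cannot be completed to a block by vertices of $B$, and therefore
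\begin{equation}\label{dom}
\text{at least $(k-1)s+1$ vertices of $B$ have a neighbor in $A$.}
\end{equation}

We \emph{peel} a $k$-bad pair $(A,B)$ with $k\ge2$ as follows. For $Z\subseteq A$, let $P(Z)$ be the set of vertices of $B$ that miss $A\setminus Z$, and put
\[
u(Z)=|P(Z)|+|A\setminus Z|-s.
\]
Since $u(A)\ge0>u(\emptyset)$, there is an inclusion-minimal $Z$ with $u(Z)\ge0$, and it is nonempty. Call $u=u(Z)$ the \emph{surplus}. Remove a block consisting of $A\setminus Z$ and all but $u$ vertices of $P(Z)$. What remains is a $(k-1)$-bad pair $(Z,B')$.

\begin{cl}\label{peel}
(a) Each vertex of $Z$ has at least $u+2$ neighbors in $P(Z)$, and hence at least two neighbors in $B\setminus B'$.

(b) $e(A,B)-e(Z,B')\ge(k-1)s+1-u$.
\end{cl}

\begin{proof}
If $x\in Z$ has $d$ neighbors in $P(Z)$, then $u(Z\setminus\{x\})=u-d+1$. This is negative by minimality, which gives (a). Each vertex of $B\setminus P(Z)$ has an edge to the removed set $A\setminus Z$, and all but $u$ vertices of $P(Z)$ are removed. So all but at most $u$ of the vertices in~\eqref{dom} lose an edge, which gives (b).
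\end{proof}

Peel $(X,Y)$. Let $(Z,Y')$ be the resulting pair, let $u$ be the surplus, and put $P=P(Z)$.

\medskip
\textbf{Case 1:} $m\ge5$. Claim~\ref{peel}(a) gives $u\le D-2=2m+1$. By Claim~\ref{peel}(b), and by~\eqref{dom} for $(Z,Y')$,
\[
e(X,Y)\ge(m-1)s+1-u+(m-2)s+1\ge(2m-3)(s-1)-2\ge7s-9.
\]
Since $e(X,Y)\le6s-6$ by~\eqref{last}, we get $s=3$ and $e(X,Y)\le12$. But~\eqref{dom} gives $e(X,Y)\ge4s+1=13$.

\medskip
\textbf{Case 2:} $m=4$. Then $t'=0$, $D=11$ and $e(X,Y)\le6s-10$. Since $e(X,Y)\ge3s+1$ by~\eqref{dom}, we have $s\ge4$.

Peel $(Z,Y')$ as well. By Claim~\ref{peel}(a), each vertex of $Z$ has at most $9$ neighbors in $Y'$, so the second surplus is at most $7$. Applying Claim~\ref{peel}(b) to both peelings and~\eqref{dom} to the last pair, we obtain
\[
6s-10\ge(3s+1-u)+(2s+1-7)+(s+1).
\]
Thus $u\ge6$.

Let $z=|Z|$. We count three disjoint sets of edges between $X$ and $Y$. At least $(u+2)z$ edges join $Z$ to $P$. By~\eqref{dom} for $(Z,Y')$, and since $|Y'\cap P|=u$, at least $2s+1-u$ edges join $Z$ to $Y\setminus P$. Finally, at least $|Y\setminus P|=3s-z-u$ edges meet $X\setminus Z$. The total is at most $6s-10$, so
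\begin{equation}\label{low}
s\ge(u+1)z-2u+11.
\end{equation}
On the other hand, each vertex of $Z$ has at most $9-u$ neighbors in $Y\setminus P$, so
\begin{equation}\label{up}
2s+1-u\le(9-u)z.
\end{equation}
Together, \eqref{low} and~\eqref{up} give $(3u-7)z\le5u-23$. As $u\ge6$, this forces $z=1$, and then~\eqref{up} forces $s=4$.

The only vertex $x$ of $Z$ therefore has at least $2s+1=9$ neighbors in $Y'$ and at least two in $Y\setminus Y'$. Each of these $11$ vertices has at least three neighbors in $S\cup\{x\}$, and $|S|\le6$ by~\eqref{edges}. Lemma~\ref{euler}(b) now yields $33\le2(11+7)-4=32$. This contradiction completes the proof of Theorem~\ref{main}. \qed

\end{document}
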